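# A short proof of convergence to a travelling wave for bistable voting recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriechbaum, Ryzhik and Zeitouni proved that the outcome of a bistable threshold vote on a branching random walk converges in law after a linear centring. We give a short, self-contained proof. One linear contraction estimate yields existence, uniqueness and stability of the travelling wave together, with an exponential rate. Their conditional tightness theorem follows from a one-line inequality.

## 1. Introduction

Let $q$ be a continuous, compactly supported probability density on $\mathbb R$. Let $g\in C^1[0,1]$ satisfy
$$g(0)=0,\qquad g(1)=1,\qquad g'>0\ \text{ on }(0,1).$$
Put $f(u)=g(u)-u$ and
$$QF=g(q*F),\qquad F_0=\mathbf 1_{[0,\infty)},\qquad F_n=Q^nF_0 .$$
Let $M_n$ have distribution function $F_n$, which is continuous for $n\ge1$.

This includes every random threshold model of [KRZ]. In such a model, the particles in generation $n$ of a branching random walk with step density $q$ report their positions. Each ancestor reports a randomly chosen order statistic of its children's reports, and $M_n$ is the report of the root. Then $g$ is a finite mixture of distribution functions of uniform order statistics, so it has the properties above.

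A *wave of speed $\ell$* is a nondecreasing function $\varphi$ with $\varphi(-\infty)=0$, $\varphi(+\infty)=1$ and $Q\varphi=\varphi(\cdot-\ell)$.

**Theorem A (bistable convergence).** *Suppose that $f$ has exactly one zero $\theta$ in $(0,1)$, and that $f'(0)<0$ and $f'(1)<0$. Then there is exactly one wave $\varphi$ with $\varphi(0)=1/2$. It is $C^1$ with $\varphi'>0$. If $\ell$ is its speed, there are $x_*\in\mathbb R$ and $\lambda\in(0,1)$ such that*
$$\sup_x\big|\mathbb P(M_n\le x)-\varphi(x-n\ell-x_*)\big|+\big|\operatorname{med}(M_n)-n\ell-x_*\big|=O(\lambda^n).$$

**Theorem B (conditional tightness).** *Let $\alpha<\alpha'$ be consecutive zeros of $f$ in $[0,1]$; bistability is not assumed. Then $M_n$, conditioned to lie between its $\alpha$- and $\alpha'$-quantiles, is tight around its conditional median.*

Theorem A contains the main convergence theorem of [KRZ] (Theorem 4.8), along with their Theorem 4.1 and Proposition 4.3. Those results assume $q\in C^1$ and give no rate. The case $g(u)=3u^2-2u^3$ also contains their subsequential tightness result, Theorem 3.4. Theorem B is their Theorem 3.1. As in [KRZ], $q$ may be asymmetric with disconnected support, $g'$ may vanish at $0$ and $1$, and $f'(\theta)$ may vanish.

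### Previous proofs

The proof of convergence in [KRZ] has four stages.

1. A wave is obtained from Yagisita's abstract existence theorem [Y].
2. Its speed is bounded by a large deviation estimate, and its profile is shown to have positive derivative.
3. The solution is trapped between sub- and supersolutions in the manner of Fife and McLeod [FM].
4. A strong maximum principle and a sliding argument for entire solutions identify the $\omega$-limit set.

Their proof of Theorem B adapts the argument of Dekking and Host [DH], using expansions in Bernstein polynomials and identities for order statistics. For tightness when $f$ has no interior zero, see also [BZ].

Under various other hypotheses, bistable waves for such recursions were studied by Lui [L], Pan and Zhang [PZ], and Fang and Zhao [FZ]. Exponential stability is classical in related settings, through [FM] and Chen's squeezing method [C]. The usual route constructs a wave first and then proves uniqueness and stability separately. For example, the recent paper [GHK] treats everywhere positive kernels using [FZ] for existence and [C] for uniqueness. I know of no proof other than that of [KRZ] which covers all the degenerate cases listed above.

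### What is new

The contribution is the proof. It needs none of the four stages above, and it quotes no result beyond standard real analysis. Instead of comparing $F_n$ with a known wave, we show directly that solutions merge exponentially fast, up to a shift. Comparing $F_n$ with $F_{n+1}$ then shows that $F_n(\cdot+n\ell)$ is a Cauchy sequence. Comparing $F_n$ with an arbitrary wave gives uniqueness.

Two short estimates make this possible: a bound on the gaps between quantiles (Lemma 1) and a direct proof of tightness that uses no wave (Lemma 2).

Several ideas are borrowed. Lemma 1 is a pointwise form of the Dekking–Host comparison of consecutive generations. Lemma 2 uses the standard quantile loss [KB], and it makes quantitative the observation in [KRZ] that the fronts below and above $\theta$ move towards each other. Lemma 5 follows Hairer and Mattingly's proof of Harris' ergodic theorem [HM], and is a linear counterpart of squeezing [FM, C].

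### Conventions

We write $\|\cdot\|$ for the supremum norm, $g^k$ for the $k$-th iterate of $g$, and $X$ for a random variable with density $q$. Replacing $X$ by $aX+b$ with $a>0$ replaces $M_n$ by $aM_n+nb$, and transforms waves accordingly. So we assume
$$\min\operatorname{supp}q=-1,\qquad \max\operatorname{supp}q=1 .$$

## 2. Quantile gaps and the proof of Theorem B

For distribution functions $F,G$, put $F^{-1}(u)=\min\{x:F(x)\ge u\}$ and
$$d(F,G)=\sup_{0<u<1}|F^{-1}(u)-G^{-1}(u)|\in[0,\infty].$$
Thus $d(F,G)\le h$ if and only if $F(\cdot-h)\le G\le F(\cdot+h)$. The map $Q$ preserves order and commutes with translations, and $F(\cdot-1)\le q*F\le F(\cdot+1)$. Hence
$$d(QF,QG)\le d(F,G),\qquad d(QF,g(F))\le1. \tag{1}$$
Since $g$ is an increasing bijection of $[0,1]$, the $g(u)$-quantile of $g(F)$ is $F^{-1}(u)$. Define
$$D(F)=d(F,g(F))=\sup_{0<u<1}\big|F^{-1}(g(u))-F^{-1}(u)\big| .$$

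**Lemma 1.** *$D(Q^nF)\le D(F)+2$ for all $n$.*

*Proof.* By (1) and the triangle inequality,
$$D(Q^nF)\le d(Q^nF,Q^{n+1}F)+1\le d(F,QF)+1\le D(F)+2.\qquad\square$$

**Proof of Theorem B.** Since $D(F_0)=0$, we have $D(F_n)\le2$. Let $\alpha<u<v<\alpha'$. If $f>0$ on $(\alpha,\alpha')$, then $g^k(u)\ge v$ for some $k$. If $f<0$ there, then $g^k(v)\le u$ for some $k$. In both cases
$$F_n^{-1}(v)-F_n^{-1}(u)\le 2k\qquad\text{for all }n .$$
For $n\ge1$, the conditioned variable has quantile function $z\mapsto F_n^{-1}(\alpha+(\alpha'-\alpha)z)$. So for each $z\in(0,1/2)$, its $z$- and $(1-z)$-quantiles stay a bounded distance apart. This is the asserted tightness. $\square$

## 3. Tightness in the bistable case

From now on we assume the hypotheses of Theorem A. Then $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$. Our goal is the following statement.

**Proposition.** *If $G$ is a distribution function with $D(G)<\infty$, there are $\xi\in\mathbb R$ and $\lambda\in(0,1)$ such that*
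$$\|(Q^nG)(\cdot+\xi)-F_n\|=O(\lambda^n).$$

Fix such a $G$, and let $Z$ have law $G$. For $s\in[0,1]$, let $G_0^s$ be the distribution function of $sZ$, and put $G_n^s=Q^nG_0^s$. This family joins $G_n^0=F_n$ to $G_n^1=Q^nG$. We usually omit $s$. **All constants below are independent of $n$ and $s$.**

Let $Y_n$ have law $G_n$, and put $x_n(u)=G_n^{-1}(u)$ and $t_n=x_n(\theta)$. Since $D(G_0)=sD(G)$, Lemma 1 and (1) give
$$|x_n(g(u))-x_n(u)|\le D_*:=D(G)+2,\qquad |x_{n+1}(g(u))-x_n(u)|\le1. \tag{2}$$
In particular $|t_{n+1}-t_n|\le1$. For $n\ge1$, $G_n$ has a continuous density $p_n\le\Lambda:=\|g'\|\,\|q\|$.

**Lemma 2.** *$\mathbb E|Y_n-t_n|$ is bounded.*

*Proof.* For a distribution function $F$ with finite mean, put
$$L_F(y)=(1-\theta)\int_{-\infty}^yF+\theta\int_y^\infty(1-F).$$
Then $L_{q*F}=q*L_F$, and $L_F'=F-\theta$ almost everywhere. So $L_F$ is minimal at $F^{-1}(\theta)$, where it equals
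$$W(F)=\int_{\mathbb R}\min\{(1-\theta)F,\ \theta(1-F)\}\,dx .$$
In particular $\theta(1-\theta)\,\mathbb E|Y_n-t_n|\le W(G_n)\le\mathbb E|Y_n-t_n|$, and it suffices to bound $W(G_n)$.

The map $g$ moves each $u$ away from $\theta$ by $|f(u)|$, and $H=q*F$ satisfies $H'\le\|q\|$. Therefore
$$W(H)-W(g(H))\ge\theta(1-\theta)\int_{\mathbb R}|f(H)|\,dx\ge\frac{\theta(1-\theta)}{\|q\|}\int_0^1|f(u)|\,du=:\kappa>0 .$$
Since $W(H)\le L_H(y)$, it follows that
$$W(QF)\le(q*L_F)(y)-\kappa\qquad\text{for every }y. \tag{3}$$

Fix $0<\varepsilon<\min\{\kappa/2,\theta,1-\theta\}$, and let $I_n=[x_n(\theta-\varepsilon),x_n(\theta+\varepsilon)]$. This interval contains $t_n$. By (2),
$$\mathbb P\big(\operatorname{dist}(Y_n,I_n)>kD_*\big)\le g^k(\theta-\varepsilon)+1-g^k(\theta+\varepsilon).$$
The right side decays geometrically in $k$, because $g'(0),g'(1)<1$. So all means are finite, including that of $Z$, and $W(G_n)\le|I_n|+C$ for a constant $C$. There are two cases.

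- Suppose $|I_n|<2$. Since $|L_{G_n}'|\le1$, (3) with $y=t_n$ gives $W(G_{n+1})\le W(G_n)+1\le C+3$.
- Suppose $|I_n|\ge2$. Choose $y$ with $t_n\in[y-1,y+1]\subset I_n$. On this interval $|L_{G_n}'|\le\varepsilon$ almost everywhere, so $L_{G_n}\le W(G_n)+2\varepsilon$ there. Now (3) gives $W(G_{n+1})\le W(G_n)$.

Since $W(G_0)=sW(G)$, we conclude that $W(G_n)\le\max\{W(G),C+3\}$. $\square$

**Lemma 3.** *There are $\sigma\in(0,1)$ and $C$ such that $|t_{n+N}-t_n|\le\sigma N+C$ for all $n,N$.*

*Proof.* Fix $u\in(\theta,1)$. By $p_{n+1}\le\Lambda$ and (2),
$$x_{n+1}(u)\le x_{n+1}(g(u))-f(u)/\Lambda\le x_n(u)+1-f(u)/\Lambda .$$
Sum over $N$ steps. Since $x_n(u)-t_n$ is bounded by Lemma 2, this gives the upper bound on $t_{n+N}-t_n$. For fixed $u\in(0,\theta)$ we get in the same way $x_{n+1}(u)\ge x_n(u)-1+|f(u)|/\Lambda$, which gives the lower bound. $\square$

## 4. The linearised recursion

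For $n\ge1$, put
$$a_n=g'(q*G_{n-1})=g'\big(g^{-1}(G_n)\big),\qquad A_nv=a_n\cdot(q*v),\qquad A_{n,N}=A_{n+N}\cdots A_{n+1}.$$
The $A_n$ are positive linear operators on bounded Borel functions, of norm at most $\|g'\|$.

We have $(q*G_0^s)(x)=\mathbb E\int_{-\infty}^{x-sZ}q$ and $\mathbb E|Z|<\infty$. So for each $n\ge1$, the function $G_n^s(x)$ is $C^1$ in $(s,x)$ with bounded derivatives. The two derivatives $p_n=\partial_xG_n$ and $w_n=\partial_sG_n$ solve the same linear recursion:
$$p_{n+1}=A_{n+1}p_n,\qquad w_{n+1}=A_{n+1}w_n .$$
We will show that $w_n$ approaches a multiple of $p_n$. This means that changing $s$ eventually only translates the solution.

Fix $\rho$ with $\max\{g'(0),g'(1)\}<\rho<1$, and put
$$B_n(R)=[t_n-R,t_n+R],\qquad S_n=\{x:\tfrac14\le G_n(x)\le\tfrac34\}.$$
Then $\int_{S_n}p_n=1/2$. We also have $p_n(x)\le\Lambda\,\mathbb P(|Y_{n-1}-x|\le1)$. So Lemma 2 shows that for every $\delta>0$ there is $R$ such that
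$$a_n\le\rho\quad\text{and}\quad p_n\le\delta\qquad\text{outside }B_n(R),\text{ for all }n\ge1. \tag{4}$$

**Lemma 4.** *For every $R$ there are $N\ge1$ and $\eta>0$ such that, for all $n\ge1$ and all bounded Borel $v\ge0$,*
$$A_{n,N}v\ge\eta\int_{S_n}v\qquad\text{on }B_{n+N}(R).$$
*In particular, $p_n\ge\eta/2$ on $B_n(R)$ for $n>N$.*

*Proof.* Let $x\in B_{n+N}(R)$ and $y\in S_n$. By Lemmas 2 and 3, $|x-y|\le\sigma N+C_R$, with $C_R$ independent of $N$.

Since $\pm1\in\operatorname{supp}q$, we can choose $b_-<-\sigma$, $b_+>\sigma$ and $\tau>0$ such that $q\ge\tau$ on the open $\tau$-neighbourhood $J$ of $\{b_-,b_+\}$. The $N$-fold sum $J+\dots+J$ is the $N\tau$-neighbourhood of the points $jb_-+(N-j)b_+$, $0\le j\le N$. Fix $N\ge2$ so large that
$$J+\dots+J\supset[Nb_-,Nb_+]\supset[-\sigma N-C_R,\ \sigma N+C_R].$$
The convolution power $\mathbf 1_J^{*N}$ is continuous, and it is positive on $J+\dots+J$. Hence $\mathbf 1_J^{*N}(x-y)\ge\eta_1$ for a constant $\eta_1>0$.

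With $z_N=x$, we have
$$A_{n,N}v(x)=\int v(z_0)\prod_{k=1}^Na_{n+k}(z_k)\,q(z_k-z_{k-1})\;dz_0\cdots dz_{N-1}.$$
Keep only the paths with $z_0\in S_n$ and all steps in $J$. It remains to bound the factors $a_{n+k}(z_k)$ from below along these paths.

The closure of $J$ lies in $(-1,1)$. So there is $\mu>0$ with $\mathbb P(X\le z)\ge\mu$ and $\mathbb P(X>z)\ge\mu$ for all $z\in J$. For $Y$ independent of $X$, this gives
$$\mathbb P(Y+X\le z_k)\ge\mu\,\mathbb P(Y\le z_{k-1}),\qquad \mathbb P(Y+X>z_k)\ge\mu\,\mathbb P(Y>z_{k-1}).$$
The numbers $u_k=G_{n+k}(z_k)$ therefore satisfy
$$\tfrac14\le u_0\le\tfrac34,\qquad g(\mu u_{k-1})\le u_k\le g\big(1-\mu(1-u_{k-1})\big).$$
So $u_1,\dots,u_N$ lie in a fixed compact subset of $(0,1)$, and $a_{n+k}(z_k)=g'(g^{-1}(u_k))\ge\eta_2$ for a constant $\eta_2>0$. The lemma follows with $\eta=\eta_1(\tau\eta_2)^N$. For its last assertion, take $v=p_n$. $\square$

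**Lemma 5.** *There are $n_0,N\ge1$, $\beta,\gamma>0$ and $r\in(0,1)$ with the following property. If $n\ge n_0$ and $|v|\le p_n+\beta$, then*
$$|A_{n,N}v-c\,p_{n+N}|\le r\,(p_{n+N}+\beta),$$
*where $c=\gamma/2$ if $\int_{S_n}v\ge0$, and $c=-\gamma/2$ otherwise.*

*Proof.* By (4), there is $R_0$ with $a_n\le\rho$ outside $B_n(R_0)$. By Lemma 4, there is $n_0$ such that $p_n$ is bounded below by a positive constant on $B_n(R_0)$ for $n>n_0$. So for some $K>0$,
$$A_n1=a_n\le\rho+(1-\rho)Kp_n\qquad(n>n_0).$$
Induction on $N$ gives, for $n\ge n_0$ and **every** $N\ge1$,
$$A_{n,N}1\le\rho^N+(1-\rho^N)Kp_{n+N}\le\rho+Kp_{n+N}. \tag{5}$$

Now put $\delta=(1-\rho)/(8K)$. Take $R$ from (4), and then $N$ and $\eta$ from Lemma 4. Set
$$\gamma=\frac{\eta}{2\Lambda},\qquad\beta=\frac{\gamma}{4K},$$
and abbreviate $A=A_{n,N}$ and $p=p_{n+N}$.

Replacing $v$ by $-v$ if necessary, assume $\int_{S_n}v\ge0$. The function $p_n+\beta+v$ is nonnegative, and its integral over $S_n$ is at least $1/2$. Therefore
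$$A(p_n+\beta+v)\ge\gamma(p-\delta)\qquad\text{on }\mathbb R .$$
Indeed, on $B_{n+N}(R)$ the left side is at least $\eta/2=\gamma\Lambda$, and elsewhere the right side is at most $0$. Together with $A(p_n+\beta-v)\ge0$, this gives
$$-(1-\gamma)p-\gamma\delta-\beta A1\le Av\le p+\beta A1 .$$
By (5),
$$\Big|Av-\frac\gamma2p\Big|\le\Big(1-\frac\gamma2\Big)p+\gamma\delta+\beta(\rho+Kp)=\Big(1-\frac\gamma4\Big)p+\frac{1+\rho}2\,\beta .$$
Take $r=\max\{1-\gamma/4,\ (1+\rho)/2\}$. $\square$

**Proof of the Proposition.** Put $n_j=n_0+jN$, and choose $h>0$ with $\|w_{n_0}\|\le h\beta$ for all $s$. Start from $c_0=0$, and apply Lemma 5 successively to $v=(w_{n_j}-c_jp_{n_j})/(hr^j)$. This produces numbers $c_{j+1}=c_j\pm\gamma hr^j/2$ with
$$|w_{n_j}-c_jp_{n_j}|\le hr^j(p_{n_j}+\beta)\qquad\text{for all }j.$$
The $c_j$ converge to a limit $c(s)$, with error $O(r^j)$. The function $c$ is bounded. It is also Borel, since each sign is that of an integral over $S_{n_j}$, which is a Borel function of $s$ by Fubini's theorem.

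Use $p_n\le\Lambda$, and use $\|A_n\|\le\|g'\|$ for the times between the $n_j$. With $\lambda=r^{1/N}$, we obtain
$$\|w_n-c(s)p_n\|=O(\lambda^n)\qquad\text{uniformly in }s .$$
Put $\xi(s)=-\int_0^sc$. For each $x$, the function $s\mapsto G_n^s(x+\xi(s))$ is Lipschitz, and for almost every $s$,
$$\frac{d}{ds}G_n^s(x+\xi(s))=\big(w_n-c(s)p_n\big)(x+\xi(s)).$$
Integrating over $[0,1]$ proves the Proposition with $\xi=\xi(1)$. $\square$

## 5. Proof of Theorem A

**Existence and convergence.** Since $D(F_1)\le2$, the Proposition applies to $G=F_1$. It gives $\ell\in\mathbb R$ with
$$\|F_{n+1}(\cdot+\ell)-F_n\|=O(\lambda^n).$$
So $\Phi_n=F_n(\cdot+n\ell)$ converges uniformly to a distribution function $\Phi$, with error $O(\lambda^n)$. Passing to the limit in $Q\Phi_n=\Phi_{n+1}(\cdot-\ell)$ gives $Q\Phi=\Phi(\cdot-\ell)$. Thus $\Phi$ is a wave of speed $\ell$, and it is $C^1$ because $Q\Phi$ is.

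Take $s=0$. The sequence $t_n-n\ell=\Phi_n^{-1}(\theta)$ is bounded. By the last assertion of Lemma 4, on each bounded interval $\Phi_n'$ is eventually bounded below by a positive constant. Hence $\Phi'>0$ everywhere.

Put $x_*=\Phi^{-1}(1/2)$ and $\varphi=\Phi(\cdot+x_*)$. Then $\|F_n-\varphi(\cdot-n\ell-x_*)\|=O(\lambda^n)$. Evaluating at a median of $M_n$ gives
$$\varphi\big(\operatorname{med}(M_n)-n\ell-x_*\big)=\tfrac12+O(\lambda^n).$$
Since $\varphi'(0)>0$, we get $\operatorname{med}(M_n)=n\ell+x_*+O(\lambda^n)$.

**Uniqueness.** Let $\psi$ be any wave, of speed $\ell'$. It is continuous, being a translate of $Q\psi$. By (1),
$$D(\psi)\le d(\psi,Q\psi)+1=|\ell'|+1 .$$
So the Proposition applies to $G=\psi$. Since $Q^n\psi=\psi(\cdot-n\ell')$, it shows that
$$\psi\big(\cdot+\xi+n(\ell-\ell')\big)\to\Phi$$
for some $\xi$. If $\ell'\ne\ell$, the pointwise limit would be identically $0$ or identically $1$. Hence $\ell'=\ell$, and $\psi$ is a translate of $\varphi$. If also $\psi(0)=1/2$, then $\psi=\varphi$. $\square$
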